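\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\wh}{\widehat}
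\newcommand{\wt}{\widetilde}
\newcommand{\un}{\underline}
\newcommand{\nc}[1]{\lVert#1\rVert_{\mathcal C}}
\newcommand{\psh}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ECP}{E_{\mathrm{CP}}}
\newcommand{\FCP}{\mathcal{E}_{\mathrm{CP}}}

\title{\textbf{A short variational proof that an electron binds\\ in the BDF approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bogoliubov-Dirac-Fock (BDF) model, a single electron polarizes the Dirac sea and is bound by this polarization, without any external field. This theorem is due to Sok, who also found the binding energy to leading order and identified the non-relativistic limit as the Choquard-Pekar ground state.

We give a short proof of all three statements. The response of the sea is computed by completing a square, and a minimizer is built from the weak limit of an approximate eigenfunction. No fixed point scheme, perturbation series, regularity bootstrap or HVZ theorem is needed. If $\alpha$ is the coupling constant and $\La$ the cut-off, the product $\alpha\log\La$ only has to be bounded, not small, and the expansion of the energy comes with an error bound.
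\end{abstract}

\tableofcontents

\section{Introduction}

The kinetic energy of a relativistic electron is the Dirac operator $D^0=-i\boldsymbol\alpha\cdot\nabla+\beta$ on $L^2(\R^3,\CC^4)$. Here $\hbar$, the speed of light and the bare mass equal $1$, and $\beta=\operatorname{diag}(1,1,-1,-1)$. Half of the spectrum of $D^0$ is negative, and in Dirac's picture the vacuum is a sea of electrons filling that half. The BDF model of Chaix and Iracane \cite{CI} is a Hartree-Fock approximation of no-photon quantum electrodynamics in which this sea may deform. It depends on a coupling constant $\alpha$ and an ultraviolet cut-off $\La$. Its mathematical theory was developed in \cite{BBHS,HLS1,HLSo,HLS3}.

Hainzl, Lewin and Solovej \cite{HLSo} asked whether the energy has a minimizer among states of charge one when there is no external field. Sok \cite{Sok} proved that it does if $\alpha$, $\La^{-1}$ and $\alpha\log\La$ are small, and that the electron is then described by the Choquard-Pekar functional. His proof is the only one we know. It constructs the polarized vacuum with the fixed point scheme of \cite{HLS1}, estimating all orders of a resolvent expansion in several weighted norms. Existence is deduced from the HVZ-type theorem of \cite{HLS3}, and the lower bound on the energy comes from a bootstrap up to $H^{3/2}$.

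The proof given here replaces these steps by four observations.
\begin{enumerate}
\item The diagonal blocks of a vacuum state have a sign. Their Coulomb norm is therefore bounded by the kinetic energy itself, rather than by its square root, and they do not affect the interaction to leading order. What remains is quadratic in the off-diagonal blocks and can be minimized exactly.
\item The sea responds mainly at large momenta, while the electron has small momenta. In a trial state we can give them disjoint momentum supports, and the Pauli principle then holds exactly.
\item For the free operator $\D$, of mass $m$, the identity $2m(\D-m)=(\D^2-m^2)-(\D-m)^2$ extracts the non-relativistic kinetic energy and controls the $H^1$ norm.
\item Compactness of a minimizing sequence is not needed. A nonzero weak limit of approximate eigenfunctions is an eigenfunction, and it can be normalized afterwards.
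\end{enumerate}

Several ideas are borrowed. The theorems are Sok's, as are the use of a dilated Choquard-Pekar minimizer in the trial state and the first half of the argument in Section~\ref{s:bind}. The response function $B_\La$ comes from \cite{HLS1}, and the coercivity of the energy from \cite{BBHS}. Lewin and Rougerie \cite{LR} derived Pekar's functional for a polaron in a crystal by replacing the Fermi sea with its linear response, and we follow the same principle. In the existence proof, the variation along a segment is the device of Canc\`es and Le Bris \cite{CL}, the reduction to rank one is a form of Lieb's variational principle \cite{Lieb81}, and the nonzero weak limit is found by translation as in \cite{Lieb83}. Weak limits of approximate Euler-Lagrange equations were used for this model in \cite{HLS3,Sok2}, where the equations come from the Borwein-Preiss principle.

Section~\ref{s:model} defines the model and states the results. Section~\ref{s:prelim} lists the facts we quote and proves the basic estimates, and Section~\ref{s:proofs} proves the theorems. The properties of the free operator are established in Appendix~\ref{s:app}. No result of \cite{Sok} is used.

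\section{Description of the model and main results}\label{s:model}

The Fourier transform is unitary, $\omega_p=p/|p|$ and $\jp p=(1+|p|^2)^{1/2}$. All operators act on
\[
\hl=\{f\in L^2(\R^3,\CC^4):\ \wh f(p)=0\text{ for }|p|>\La\}.
\]
We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_2$ for the norm of the Hilbert-Schmidt class $\HS$. For $4\times4$ matrices, $\tr$ is the trace and $|M|^2=\tr M^*M$.

The self-consistent free Dirac operator of \cite{LS,HLSo}, denoted $\D^0$ there, is the Fourier multiplier
\[
\D(p)=g_0(|p|)\beta+g_1(|p|)\,\boldsymbol\alpha\cdot\omega_p .
\]
Put $\bg=(g_0,g_1\omega_p)\in\R^4$, $e=|\bg|$ and $\bs=\bg/e=(s_0,s_1\omega_p)$. Thus $e$ is the symbol of $|\D|$. For $\alpha<4/\pi$ and $|p|<\La$ it is known \cite{HLSo} that
\begin{equation}\label{scf}
\bg(p)=(1,p)+\frac{\alpha}{4\pi^2}\int_{|r|<\La}\frac{\bs(r)}{|p-r|^2}\,dr,\qquad g_0\ge1,\qquad |p|\le g_1\le|p|g_0 .
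\end{equation}
We set $m=g_0(0)$ and $v=g_1'(0)$. We shall see that $m=\min\sigma(|\D|)$ in the regime considered.

Let $P_\pm$ be the positive and negative spectral projections of $\D$, and write $Q^{+-}=P_+QP_-$, and so on. Let $\X$ be the space of operators with finite norm $\|Q^{++}\|_1+\|Q^{--}\|_1+\|Q\|_2$, and put $\Tr_0Q=\Tr Q^{++}+\Tr Q^{--}$. The states, and the states of charge $z$, form the convex sets
\[
\Q=\{Q=Q^*\in\X:\ -P_-\le Q\le P_+\},\qquad \Q(z)=\{Q\in\Q:\ \Tr_0Q=z\}.
\]
The density of $Q\in\HS$ is $\rho_Q(x)=\tr Q(x,x)$, that is,
\[
\wh\rho_Q(k)=(2\pi)^{-3/2}\int\tr\wh Q(q+k,q)\,dq .
\]
The Coulomb space $\mathcal C$ has scalar product $D(\rho,\rho')=4\pi\int\overline{\wh\rho}\,\wh{\rho'}\,|k|^{-2}dk$. For self-adjoint $Q\in\X$, the BDF energy is
\[
\E(Q)=\Tr_0(\D Q)+\frac\alpha2J(Q),\qquad J(Q)=\nc{\rho_Q}^2-\Ex[Q],\qquad \Ex[Q]=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .
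\]
We study $E(z)=\inf_{\Q(z)}\E$ at $z=1$.

\begin{notation}
$R_Q$ is the operator with kernel $Q(x,y)/|x-y|$, and $W_Q$ is the compression of $\rho_Q*|\cdot|^{-1}-R_Q$ to $\hl$. The mean-field operator is $\D_Q=\D+\alpha W_Q$. For a normalized $\psi$ we write $N_\psi=|\psi\rangle\langle\psi|$.
\end{notation}

\begin{notation}
With $p=q+k$, the response of the sea is described by
\begin{equation}\label{defB}
B_\La(k)=\frac1{2\pi^2|k|^2}\int_{|p|,|q|<\La}\frac{|\bs(p)-\bs(q)|^2}{e(p)+e(q)}\,dq,\qquad b_\La=\frac{\alpha B_\La}{1+\alpha B_\La}.
\end{equation}
These are the functions of \cite{Sok}, since $|\bs(p)-\bs(q)|^2=2(1-\bs(p)\cdot\bs(q))$. We extend them to $k=0$ by continuity (Proposition~\ref{p:free}) and put $b=b_\La(0)$.
\end{notation}

The Choquard-Pekar functional and its minimum are
\[
\FCP(f)=\|\nabla f\|^2-D(|f|^2,|f|^2),\qquad \ECP=\min_{\|f\|=1}\FCP(f)<0 .
\]
Let $\phi$ be the positive radial minimizer. Since $|\nabla|f||\le|\nabla f|$, the minimum is the same for scalar and for spinor functions. The length scale, the energy scale and the relative error in our results are
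\[
c=\frac{v^2}{\alpha bm},\qquad \tau=\frac{(\alpha b)^2m}{2v^2},\qquad \delta=\sqrt\alpha+\frac1{\log\La}.
\]
For $\psi\in\hl$ we write $\un\psi(x)=c^{3/2}\psi(cx)$. With $n=|\psi|^2$ and $\un n=|\un\psi|^2$,
\begin{equation}\label{scale}
\frac{v^2}{2m}\|\nabla\psi\|^2=\tau\|\nabla\un\psi\|^2,\qquad \frac{\alpha b}2D(n,n)=\tau D(\un n,\un n).
\end{equation}

\begin{notation}
Fix any $L_0>0$. All statements below hold in the regime
\begin{equation}\label{regime}
0<\alpha\log\La\le L_0,\qquad \La\ge\La_0,
\end{equation}
where $\La_0$ is large enough in terms of $L_0$. In particular $\alpha$ and $\delta$ are small. The constants $C$, and those implicit in $O(\cdot)$, depend only on $L_0$. Constants $C_\La$ may also depend on $\alpha$ and $\La$.
\end{notation}

\begin{theorem}\label{t:upper}
We have $E(1)\le m+\tau(\ECP+C\delta)<m$.
\end{theorem}

\begin{theorem}\label{t:exist}
The problem $E(1)$ has a minimizer. Every minimizer has the form $Q=\g+N_\psi$, where, for some $0<\mu<m$,
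\[
\g+P_-=\chi_{(-\infty,0)}(\D_Q),\qquad N_\psi=\chi_{[0,\mu]}(\D_Q),\qquad \D_Q\psi=\mu\psi .
\]
\end{theorem}

\begin{theorem}\label{t:limit}
For every minimizer $\g+N_\psi$ as in Theorem~\ref{t:exist},
\[
E(1)=m+\frac{(\alpha b)^2m}{2v^2}\big(\ECP+O(\delta)\big),\qquad \FCP(\un\psi)=\ECP+O(\delta).
\]
Moreover, as $\La\to\infty$ in the regime \eqref{regime},
\[
\inf\big\{\|\un\psi(\cdot+y)-\phi\,\xi\|_{H^1}:\ y\in\R^3,\ \xi\in\CC^2\times\{0\},\ |\xi|=1\big\}\longrightarrow0 .
\]
\end{theorem}

The last limit includes the case where $\alpha\to0$ with $\alpha\log\La$ fixed. The binding inequalities, through which existence is obtained in \cite{Sok}, play no role in our proof. They follow from it in a few lines.

\begin{proposition}\label{p:bind}
For all real $z\notin\{0,1\}$ we have $E(1)<E(z)+E(1-z)$.
\end{proposition}

\begin{remark}
These statements contain Theorems 1--3, Proposition 1 and Lemma 1 of \cite{Sok}, where $L_0$ is assumed small. The proofs also apply to the model with $D^0$ in place of $\D$, for which $\bg=(1,p)$.
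\end{remark}

\section{Preliminary results}\label{s:prelim}

\subsection{Quoted results}

Besides \eqref{scf}, the Sobolev inequalities, Hardy's inequality $|x|^{-2}\le-4\Delta$ and Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$, we use three published facts.

\begin{enumerate}
\item[(F1)] The map $Q\mapsto\rho_Q$ is bounded from $\X$ to $\mathcal C$, with norm at most $C_\La$ \cite[Lemma 1]{HLS3}.
\item[(F2)] Let $\Pi$ be an orthogonal projection with $\g=\Pi-P_-\in\HS$. Then $\g^2=\g^{++}-\g^{--}$ and $\Tr_0\g=\dim\ker(\g-1)-\dim\ker(\g+1)$. The space $\X$ and the functional $\Tr_0$ do not change if the blocks are taken with respect to $\Pi$ instead of $P_-$. See \cite[Lemmas 1 and 2]{HLS1} and \cite{ASS}.
\item[(F3)] The minimizer of $\FCP$ among normalized scalar functions is unique up to translation and phase, and $\phi$ is smooth, strictly positive and in $H^2$ \cite{Lieb77}. Every scalar minimizing sequence is relatively compact in $H^1$ up to translations \cite{Lions}.
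\end{enumerate}
In (F2), the two norms on $\X$ agree up to a factor $C(1+\|\g\|_2)$, because $\Pi A\Pi-P_-AP_-=\g A\Pi+P_-A\g$, and similarly for the other diagonal block.

\subsection{The free operator}

Define $\wt B$ and $\wt b$ as in \eqref{defB}, with the integral restricted to $1<|p|,|q|<\La$. The next proposition is proved in Appendix~\ref{s:app}.

\begin{proposition}\label{p:free}
\textup{(a)} We have $g_0\le C$, $1\le v\le C$ and $|\bg(p)-(m,vp)|\le C\alpha|p|^2$.

\textup{(b)} The function $B_\La$ is bounded by $C_\La$ and has a limit $B_\La(0)\ge C^{-1}\log\La$ at the origin. For $0<|k|\le1$, both $B_\La(k)$ and $\wt B(k)$ equal $B_\La(0)+O(1)$.
\end{proposition}

Part (a) and \eqref{scf} give $\jp p\le e\le C\jp p$ and $e^2-m^2=g_1^2+O(\alpha|p|^2)$. Hence
\begin{equation}\label{disp}
|\bg(p)-(m,0)|\le C|p|,\qquad e^2-m^2\ge\tfrac12|p|^2,\qquad e^2-m^2=(1+O(\alpha))v^2|p|^2\ \text{ if }|p|\le1 .
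\end{equation}
Also $c^{-1}\le C\alpha$ and $\tau\le C\alpha^2$. Part (b) gives
\begin{equation}\label{flat}
b_\La(k)=(1+O(\delta))\,b,\qquad \wt b(k)=(1+O(\delta))\,b\qquad\text{for }0<|k|\le1 .
\end{equation}

\begin{lemma}\label{l:kin}
For every normalized $\psi\in\hl$,
\[
\psh\psi{\D\psi}\ge m+(1-C\alpha)\frac{v^2}{2m}\|\nabla\psi\|^2-C\|(\D-m)\psi\|^2 .
\]
If $\wh\psi$ is supported in the unit ball, then $\psh\psi{\D\psi}\le m+(1+C\alpha)\frac{v^2}{2m}\|\nabla\psi\|^2$.
\end{lemma}

\begin{proof}
Use $2m(\D-m)=(e^2-m^2)-(\D-m)^2$ and \eqref{disp}. For the lower bound, the momenta $|p|\ge1$ are absorbed in the error term, since there $|\D(p)-m|\ge e-m\ge|p|/C$.
\end{proof}

The projections have symbols $P_\pm(p)=\frac12(1\pm\D(p)/e(p))$. The matrix $M(p,q)=P_+(p)P_-(q)+P_-(p)P_+(q)$ therefore satisfies
\begin{equation}\label{M}
M(q,p)=M(p,q)^*,\qquad \tr M(p,q)=|M(p,q)|^2=|\bs(p)-\bs(q)|^2 .
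\end{equation}

\subsection{Some inequalities}

For $Q\in\Q$ we have $Q^2\le Q^{++}-Q^{--}$. By Kato's inequality, the kinetic energy satisfies
\[
K(Q):=\Tr_0(\D Q)=\Tr|\D|(Q^{++}-Q^{--})\ge\Tr|\D|Q^2\ge\max\big(\|Q\|_2^2,\tfrac2\pi\Ex[Q]\big).
\]
This gives the coercivity estimate of \cite{BBHS},
\begin{equation}\label{coerc}
\E(Q)\ge\tfrac12K(Q)+\tfrac\alpha2\nc{\rho_Q}^2 .
\end{equation}
If $A\ge0$ is trace class, Kato's inequality also gives $\rho_A*|\cdot|^{-1}\le\frac\pi2\Tr|\nabla|A$, so that
\begin{equation}\label{pos}
\nc{\rho_A}^2\le\tfrac\pi2\,\Tr A\ \Tr|\nabla|A .
\end{equation}

For $f\in\hl$ put $h_f=|f|^2*|\cdot|^{-2}$. The Sobolev and Cauchy-Schwarz inequalities give
\begin{equation}\label{pointw}
\|(\rho_Q*|\cdot|^{-1})f\|\le C\nc{\rho_Q}\|f\|_{L^3},\qquad |R_Qf(x)|^2\le h_f(x)\int|Q(x,y)|^2dy .
\end{equation}
Since $h_f\le4\|\nabla f\|^2$ by Hardy's inequality,
\begin{equation}\label{rel}
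\|R_Qf\|\le2\|Q\|_2\|\nabla f\|,\qquad \|W_Qf\|\le C\big(\nc{\rho_Q}+\|Q\|_2\big)\|\D f\| .
\end{equation}
Hardy's inequality also gives $\|R_Q\|_2\le2\La\|Q\|_2$. By \eqref{M} and the boundedness of $B_\La$, the off-diagonal blocks of $\rho_Q*|\cdot|^{-1}$ have Hilbert-Schmidt norm at most $C_\La\nc{\rho_Q}$. Thus
\begin{equation}\label{offd}
\|W_Q\|+\|W_Q^{+-}\|_2\le C_\La\big(\nc{\rho_Q}+\|Q\|_2\big).
\end{equation}
Consequently, for self-adjoint $Q,G\in\X$, we have $\D_QG\in\X$ and
\begin{equation}\label{taylor}
\E(Q+G)=\E(Q)+\Tr_0(\D_QG)+\tfrac\alpha2J(G).
\end{equation}
Indeed, this is clear when $G$ has finite rank, and both sides are continuous in $G$ by (F1) and \eqref{offd}.

Finally,
\begin{equation}\label{wedge}
\psh f{W_{N_\psi}f}=\frac12\iint\frac{|\psi(x)\otimes f(y)-f(x)\otimes\psi(y)|^2}{|x-y|}\,dx\,dy\ge0,
\end{equation}
with equality exactly when $f\in\CC\psi$. In particular $W_{N_\psi}\psi=0$. If $\G\ge0$ is trace class, it follows that $W_\G\ge0$ and $J(\G)=\Tr W_\G\G\ge0$, and that $J(\G)=0$ exactly when $\G$ has rank at most one. Thus $\E(\g+N_\psi)=\E(\g)+\psh\psi{\D_\g\psi}$.

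\subsection{The polarized vacuum}

By \eqref{coerc} and \eqref{rel}, every $Q\in\Q$ with $\E(Q)\le2m$ satisfies $\alpha\|W_Qf\|\le C\sqrt\alpha\|\D f\|$. In particular
\begin{equation}\label{small}
\alpha\|W_Qf\|\le\tfrac12\|\D f\|\qquad\text{for all }f\in\hl .
\end{equation}

\begin{lemma}\label{l:vac}
Let $Q=Q^*\in\HS$ satisfy $\rho_Q\in\mathcal C$ and \eqref{small}. Put $\Pi_Q=\chi_{(-\infty,0)}(\D_Q)$ and $\g_Q=\Pi_Q-P_-$. Then
\[
|\D_Q|\ge\tfrac12,\qquad \g_Q\in\Q(0),\qquad \|\g_Q\|_2\le2\alpha\|W_Q^{+-}\|_2 .
\]
\end{lemma}

\begin{proof}
Write $H=\D_Q$. Condition \eqref{small} gives $\|Hf\|\ge\frac12\|f\|$. Since the square root is operator monotone, it also gives $\alpha|W_Q|\le\frac12|\D|$, so $H^{++}\ge\frac12P_+$ and $H^{--}\le-\frac12P_-$. Hence $H_0=H^{++}+H^{--}$ has negative spectral projection $P_-$, and
\[
\g_Q=\frac1{2\pi}\int_\R(H+i\eta)^{-1}(H-H_0)(H_0+i\eta)^{-1}\,d\eta .
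\]
Both resolvents have norm at most $(\frac14+\eta^2)^{-1/2}$, so $\|\g_Q\|_2\le\|H-H_0\|_2\le2\alpha\|W_Q^{+-}\|_2$.

The form of $H$ is negative definite on $\Ran\Pi_Q$ and positive definite on $\Ran P_+$. So $\ker(\g_Q-1)=\Ran\Pi_Q\cap\Ran P_+$ is trivial, and likewise $\ker(\g_Q+1)$. By (F2), $\g_Q\in\Q(0)$.
\end{proof}

\begin{lemma}\label{l:strong}
If $Q_j\rightharpoonup Q$ in $\HS$ and $\rho_{Q_j}$ is bounded in $\mathcal C$, then $\rho_{Q_j}\rightharpoonup\rho_Q$ in $\mathcal C$ and $W_{Q_j}\to W_Q$ strongly.
\end{lemma}

\begin{proof}
The first claim holds because $Q\mapsto\rho_Q$ is bounded from $\HS$ to $L^2$. For the second we may assume $Q=0$. Fix $f\in\hl$. Because of the cut-off, $(\rho_{Q_j}*|\cdot|^{-1})(x)$ and $R_{Q_j}f(x)$ are linear functionals of $\rho_{Q_j}\in\mathcal C$ and of $Q_j\in\HS$, bounded uniformly in $x$. They tend to zero pointwise and boundedly. Hence $(\rho_{Q_j}*|\cdot|^{-1})f\to0$ in $L^2$ and $R_{Q_j}f\to0$ in $L^2_{\rm loc}$. By \eqref{pointw},
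\[
\int_{|x|>r}|R_{Q_j}f|^2\le\|Q_j\|_2^2\sup_{|x|>r}h_f(x).
\]
This is small for large $r$, uniformly in $j$, because $f\in L^2\cap L^\infty$ implies that $h_f$ vanishes at infinity.
\end{proof}

\subsection{The response of the sea}

We call a self-adjoint $Y\in\HS$ \emph{odd} if $Y^{++}=Y^{--}=0$, and we then put
\[
F(Y)=\Tr|\D|Y^2+\tfrac\alpha2\nc{\rho_Y}^2 .
\]
Below, $b_\La$ and $\wt b$ act on densities as Fourier multipliers.

\begin{lemma}\label{l:resp}
Let $n\in\mathcal C$ be real.

\textup{(a)} Every odd $Y$ satisfies $F(Y)+\alpha D(\rho_Y,n)\ge-\frac\alpha2D(n,b_\La n)$.

\textup{(b)} There is an odd $Y$, with $\wh Y(p,q)=0$ unless $|p|,|q|>1$, such that
\[
F(Y)+\alpha D(\rho_Y,n)=-F(Y)=-\tfrac\alpha2D(n,\wt b\,n).
\]
\end{lemma}

\begin{proof}
Write $p=q+k$. If $Y$ is odd, then $\tr\wh Y(p,q)=\tr\big(\wh Y(p,q)M(p,q)^*\big)$, and
\[
\Tr|\D|Y^2=\frac12\int t(k)\,dk,\qquad t(k)=\int\big(e(p)+e(q)\big)|\wh Y(p,q)|^2dq .
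\]
The Cauchy-Schwarz inequality in $q$, with \eqref{defB} and \eqref{M}, gives $4\pi|k|^{-2}|\wh\rho_Y(k)|^2\le B_\La(k)t(k)$. Since $B_\La^{-1}+\alpha=\alpha b_\La^{-1}$, we get $F(Y)\ge\frac\alpha2D(\rho_Y,b_\La^{-1}\rho_Y)$. Completing the square proves (a).

For (b), take
\[
\wh Y(p,q)=-(2\pi)^{-3/2}\,\frac{4\pi\alpha\,\wh n(k)}{|k|^2\big(1+\alpha\wt B(k)\big)}\,\frac{M(p,q)}{e(p)+e(q)}\qquad\text{for }1<|p|,|q|<\La,
\]
and $\wh Y=0$ elsewhere. By \eqref{M}, this operator is odd, $\rho_Y=-\wt b\,n$, and $\Tr|\D|Y^2=\frac\alpha2D(n,\wt b(1-\wt b)n)$.
\end{proof}

The next lemma shows that only the odd part of the vacuum enters the interaction.

\begin{lemma}\label{l:energy}
Let $\g\in\Q$, $Y=\g^{+-}+\g^{-+}$ and $K=K(\g)$. Then $\Tr|\D|Y^2\le K$ and $\nc{\rho_\g-\rho_Y}\le CK$. If $\psi\in\hl$ is normalized, $n=|\psi|^2$, and $K+\alpha\nc{\rho_Y}^2+\|\nabla\psi\|^2=O(1)$, then
\[
\E(\g+N_\psi)=\psh\psi{\D\psi}+K+\tfrac\alpha2\nc{\rho_Y}^2+\alpha D(\rho_Y,n)+O(\sqrt\alpha)\big(K+\|\nabla\psi\|^2\big).
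\]
\end{lemma}

\begin{proof}
The blocks of $|\D|^{1/2}\g$ are orthogonal in $\HS$, so $\Tr|\D|Y^2\le\Tr|\D|\g^2\le K$. The second bound is \eqref{pos}, applied to $\g^{++}$ and to $-\g^{--}$. Next,
\[
\E(\g+N_\psi)=\psh\psi{\D\psi}+K+\tfrac\alpha2\nc{\rho_\g}^2+\alpha D(\rho_\g,n)-\tfrac\alpha2\Ex[\g]-\alpha\psh\psi{R_\g\psi}.
\]
The last two terms are $O(\alpha)(K+\|\nabla\psi\|^2)$, by $\Ex[\g]\le\frac\pi2K$ and \eqref{rel}. Since $\nc n\le C$ by \eqref{pos}, replacing $\rho_\g$ by $\rho_Y$ costs at most $C\alpha K(K+\nc{\rho_Y}+\nc n)\le C\sqrt\alpha\,K$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:upper}}

\textbf{1. The electron.} Let $\xi=(1,0,0,0)$, so that $P_+(0)\xi=\xi$. Let $u\in\Ran P_+$ be the normalized function with $\wh u(p)$ a positive multiple of $\mathbf 1_{|p|\le1/2}\,\wh\phi(cp)P_+(p)\xi$. By \eqref{disp},
\[
\big|\mathbf 1_{|p|\le c/2}P_+(p/c)\xi-\xi\big|\le C|p|/c .
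\]
Since $\phi\in H^2$, we get $\|\un u-\phi\,\xi\|_{H^1}\le C/c\le C\alpha$. Hence $\FCP(\un u)\le\ECP+C\alpha$ and $\|\nabla u\|^2\le C\tau$.

\medskip\noindent\textbf{2. The vacuum.} Take $Y$ from Lemma~\ref{l:resp}(b), with $n=|u|^2$. As $\wh n$ is supported in the unit ball, \eqref{flat} and \eqref{scale} give
\[
\|Y\|^2\le F(Y)=(1+O(\delta))\,\tau D(\un n,\un n)\le C\tau\le\tfrac14 .
\]
Put
\[
\Sigma=P_+-P_-,\qquad a=1+4\|Y\|^2\le2,\qquad \g=Y+a\Sigma Y^2 .
\]
Since $Y$ anticommutes with $\Sigma$,
\[
\big(P_-+\g-\tfrac12\big)^2=\big(Y-\tfrac12\Sigma(1-2aY^2)\big)^2=\tfrac14-(a-1)Y^2+a^2Y^4\le\tfrac14 .
\]
Thus $\g\in\Q$. Moreover $\Tr_0\g=a(\|Y^{-+}\|_2^2-\|Y^{+-}\|_2^2)=0$ and $K(\g)=a\Tr|\D|Y^2$. The momentum supports give $Yu=0$, so $(P_-+\g)u=0$ and $\g+N_u\in\Q(1)$.

\medskip\noindent\textbf{3. The energy.} We have $K(\g)\le C\tau$ and $a-1\le C\tau$. Lemmas~\ref{l:energy}, \ref{l:kin} and \ref{l:resp}(b) give
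\[
\E(\g+N_u)\le m+\tau\|\nabla\un u\|^2-F(Y)+C\sqrt\alpha\,\tau\le m+\tau\big(\FCP(\un u)+C\delta\big).
\]
This is less than $m$ for small $\delta$, because $\ECP<0$.\qed

\subsection{Proof of Theorem \ref{t:exist}}

In this subsection $\alpha$ and $\La$ are fixed. Testing with $zN_u$, for $u\in\Ran P_+$ of small momentum, shows that $E(z)\le zm$ for $0<z\le1$. We may therefore assume that the terms of a minimizing sequence $(Q_j)$ satisfy \eqref{small}. We write $H_j=\D_{Q_j}$, $\Pi_j=\Pi_{Q_j}$ and $\g_j=\g_{Q_j}$. Both $Q_j$ and $\g_j$ are bounded in $\X$, by \eqref{coerc}, \eqref{offd}, Lemma~\ref{l:vac} and (F2).

\begin{lemma}\label{l:split}
Let $0<z\le1$ and let $(Q_j)$ be a minimizing sequence for $E(z)$. There are operators $\G_j\ge0$ with $\Tr\G_j=z$ and $\Pi_j\G_j=0$ such that $Q_j-\g_j-\G_j\to0$ in $\X$.
\end{lemma}

\begin{proof}
We drop the index $j$ and decompose
\[
Q-\g=G_+-G_-+Z+Z^*
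\]
into blocks with respect to $\Pi$. Here $G_+\ge0$ lives on $\ker\Pi$, $G_-\ge0$ lives on $\Ran\Pi$, and $Z=(1-\Pi)(Q-\g)\Pi$. Put $\eps=\Tr G_-$. Then $\Tr G_+=z+\eps$ by (F2). Compressing $(P_-+Q)^2\le P_-+Q$ to $\Ran\Pi$ gives $Z^*Z\le G_-$. Set
\[
\G=\frac z{z+\eps}G_+,\qquad T=\g+\G-Q=-\frac\eps{z+\eps}G_++G_--Z-Z^* .
\]
Then $\g+\G\in\Q(z)$ and $\|T\|_\X\le C_\La(\eps+\sqrt\eps)$. Since $H\ge\frac12$ on $\ker\Pi$ and $H\le-\frac12$ on $\Ran\Pi$, (F2) gives $\Tr_0(HT)\le-\eps$. The sequence $T_j$ is bounded, so convexity of $\Q(z)$ and \eqref{taylor} yield
\[
E(z)\le\E(Q_j+tT_j)\le\E(Q_j)-t\eps_j+C_\La t^2\qquad(0<t\le1).
\]
Letting $j\to\infty$ and then $t\to0$ shows that $\eps_j\to0$.
\end{proof}

\noindent\textbf{1. Reduction to an eigenvalue.} Take $z=1$. Write $\G_j=\sum_ia_iN_{f_i}$ with $a_i\ge0$, $\sum a_i=1$ and $f_i\in\ker\Pi_j$. Each $\g_j+N_{f_i}$ belongs to $\Q(1)$, so \eqref{taylor} gives
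\begin{equation}\label{J}
E(1)+o(1)=\E(\g_j+\G_j)=\sum_ia_i\,\E(\g_j+N_{f_i})+\tfrac\alpha2J(\G_j)\ge E(1)+\tfrac\alpha2J(\G_j).
\end{equation}
Hence $J(\G_j)\to0$. In operator norm we have
\begin{equation}\label{Hj}
H_j=\D_{\g_j}+\alpha W_{\G_j}+o(1),\qquad\text{with }W_{\G_j}\ge0 .
\end{equation}
Let $\mu_j$ be the bottom of the positive spectrum of $H_j$. Then $\mu_j\le\Tr H_j\G_j=\Tr\D_{\g_j}\G_j+o(1)$, and therefore
\begin{equation}\label{key}
\E(\g_j)+\mu_j\le E(1)+o(1).
\end{equation}
Along a subsequence, $\mu_j\to\mu\in[\frac12,E(1)]$. By Theorem~\ref{t:upper}, $\mu<m$.

\medskip\noindent\textbf{2. A nonzero weak limit.} Choose normalized $\psi_j$ with $(H_j-\mu_j)\psi_j\to0$. Since $|\D|\ge m$,
\[
\liminf\,\alpha\|W_{Q_j}\psi_j\|\ge m-\mu>0 .
\]
A normalized $f$ satisfies $\|f\|_{L^3}^3\le\|f\|_{L^\infty}$, and $h_f\le4\pi r\|f\|_{L^\infty}^2+r^{-2}$ for every $r>0$. So \eqref{pointw} shows that $\|\psi_j\|_{L^\infty}$ stays away from zero. After translating $Q_j$ and $\psi_j$ together, we may assume that $|\psi_j(0)|$ stays away from zero. Evaluation at the origin is continuous on $\hl$. Thus, along a subsequence, $\psi_j\rightharpoonup\psi\ne0$ in $\hl$ and $Q_j\rightharpoonup Q$ in $\HS$.

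\medskip\noindent\textbf{3. Passage to the limit.} By Lemma~\ref{l:strong}, $H_j\to\D_Q$ strongly. Hence $\D_Q\psi=\mu\psi$, and $Q$ satisfies \eqref{small}. Lemma~\ref{l:vac} gives $\g:=\g_Q\in\Q(0)$. The spectra of the $H_j$ are uniformly bounded and avoid $(-\frac12,\frac12)$, so $\Pi_j\to\Pi_Q$ strongly. It follows that $\g_j\rightharpoonup\g$ in $\HS$. Lemma~\ref{l:strong} applies to this sequence too, and \eqref{Hj} yields $\D_\g\le\D_Q$.

Since $\g_j$ and $\g$ are differences of projections, their energies are given by the expression
\[
\E(\g)=\Big(\Tr|\D|\g^2-\tfrac\alpha2\Ex[\g]\Big)+\tfrac\alpha2\nc{\rho_\g}^2 .
\]
The two terms are bounded nonnegative quadratic forms, on $\HS$ and on $\mathcal C$ respectively. Hence $\E(\g)\le\liminf\E(\g_j)$.

Now normalize $\psi$. As $\mu>0$, we have $\Pi_Q\psi=0$ and $\g+N_\psi\in\Q(1)$. By \eqref{key},
\[
\E(\g+N_\psi)=\E(\g)+\psh\psi{\D_\g\psi}\le\E(\g)+\mu\le E(1).
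\]
So $\g+N_\psi$ is a minimizer.

\medskip\noindent\textbf{4. The form of minimizers.} Let $Q$ be any minimizer, and $\g=\g_Q$. Lemma~\ref{l:split} and \eqref{J}, applied to the constant sequence, give $Q=\g+\G$ with $J(\G)=0$. Thus $\G=N_\psi$ with $\psi\in\ker\Pi_Q$. Put $\mu=E(1)-\E(\g)<m$. For normalized $f\in\ker\Pi_Q$,
\[
\psh f{\D_Qf}\ge\psh f{\D_\g f}=\E(\g+N_f)-\E(\g)\ge\mu .
\]
By \eqref{wedge}, equality holds throughout exactly when $f\in\CC\psi$. So $\mu$ is the bottom of the positive spectrum of $\D_Q$, and it is a simple eigenvalue with eigenvector $\psi$.\qed

\subsection{Proof of Theorem \ref{t:limit}}

Let $\g+N_\psi$ be a minimizer, and let $Y$, $K$ and $n$ be as in Lemma~\ref{l:energy}.

\medskip\noindent\textbf{1. A priori estimates.} Since $W_{N_\psi}\psi=0$, the equation for $\psi$ reads
\[
(\D-\mu)\psi=-\alpha W_\g\psi .
\]
We have $\E(\g)=E(1)-\mu\le m$, so $\g$ satisfies \eqref{small}. Therefore $\|\nabla\psi\|\le\|\D\psi\|\le2m$. By \eqref{coerc} and the first part of Lemma~\ref{l:energy},
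\[
F(Y)\le S:=K+\tfrac\alpha2\nc{\rho_Y}^2\le C .
\]
As $0<\mu<m\le|\D|$, we have $|\D-m|\le2|\D-\mu|$. With \eqref{rel}, this gives
\begin{equation}\label{res}
\|(\D-m)\psi\|^2\le4\alpha^2\|W_\g\psi\|^2\le C\alpha^2\big(K+\nc{\rho_\g}^2\big)\le C\alpha S .
\end{equation}

\noindent\textbf{2. The lower bound.} Lemmas~\ref{l:energy} and \ref{l:kin}, together with \eqref{res}, show that for some $\eta=C\sqrt\alpha$,
\begin{align*}
E(1)-m&\ge(1-\eta)\Big(\frac{v^2}{2m}\|\nabla\psi\|^2+F(Y)\Big)+\alpha D(\rho_Y,n)\\
&\ge(1-\eta)\frac{v^2}{2m}\|\nabla\psi\|^2-\frac\alpha{2(1-\eta)}D(n,b_\La n).
\end{align*}
The second line is Lemma~\ref{l:resp}(a) for the density $n/(1-\eta)$. Using \eqref{flat} for $|k|\le1$ and $b_\La\le1$ for $|k|>1$, we get
\[
D(n,b_\La n)\le(1+C\delta)\,b\,D(n,n)+4\pi\|n\|^2 .
\]
By Sobolev's inequality, $\|n\|^2\le C\|\nabla\psi\|^3\le C\|\nabla\psi\|^2$. So \eqref{scale} gives
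\[
\frac{E(1)-m}\tau\ge(1-C\delta)\|\nabla\un\psi\|^2-(1+C\delta)D(\un n,\un n).
\]
The left side is negative, and $D(\un n,\un n)\le\frac\pi2\|\nabla\un\psi\|$ by Kato's inequality. Hence $\|\nabla\un\psi\|\le C$. Together with Theorem~\ref{t:upper},
\[
\ECP+C\delta\ge\frac{E(1)-m}\tau\ge\FCP(\un\psi)-C\delta\ge\ECP-C\delta .
\]
This proves both expansions.

\medskip\noindent\textbf{3. Convergence.} The identity $m(1-\beta)\psi=(\D-m\beta)\psi-(\D-m)\psi$, with \eqref{disp} and \eqref{res}, gives
\[
\|(1-\beta)\un\psi\|=\|(1-\beta)\psi\|\le C\|\nabla\psi\|+C\sqrt\alpha\le C\sqrt\alpha .
\]
So the lower spinor tends to zero in $L^2$.

Consider any sequence of parameters with $\La\to\infty$. The functions $|\un\psi|$ form a minimizing sequence for $\ECP$. By (F3), after translations and along a subsequence, $|\un\psi|\to\phi$ in $H^1$, while $\un\psi\to\Psi$ weakly in $H^1$ and almost everywhere. Then $|\Psi|=\phi$, so $\Psi=\phi\,\xi$ with $\xi\in H^1_{\rm loc}$ and $|\xi|=1$. Since $\FCP(\un\psi)\to\ECP$ and $D(\un n,\un n)\to D(\phi^2,\phi^2)$,
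\[
\|\nabla\phi\|^2=\lim\|\nabla\un\psi\|^2\ge\|\nabla\Psi\|^2=\|\nabla\phi\|^2+\int\phi^2|\nabla\xi|^2 .
\]
Thus $\xi$ is constant. The $H^1$ norms converge, so $\un\psi\to\phi\,\xi$ strongly in $H^1$. Finally $\beta\xi=\xi$, which means that $\xi\in\CC^2\times\{0\}$.\qed

\subsection{Proof of Proposition \ref{p:bind}}\label{s:bind}

For $0<z<1$ it is enough to show that $E(z)>zE(1)$. Apply Lemma~\ref{l:split}, and let $\lambda_j$ be the infimum of $\psh f{\D_{\g_j}f}$ over normalized $f\in\ker\Pi_j$. Since $J(\G_j)\ge0$ and $\E(\g_j)+\lambda_j\ge E(1)$,
\[
E(z)+o(1)\ge\E(\g_j)+z\lambda_j\ge(1-z)\E(\g_j)+zE(1).
\]
This proves the claim unless $\E(\g_j)\to0$. In that case $\g_j\to0$ in $\X$ by \eqref{coerc}, so $\liminf\lambda_j\ge m$ and $E(z)\ge zm>zE(1)$.

If $z>1$ and $Q\in\Q(z)$, then $Q/z\in\Q(1)$ and
\[
\E(Q)-\E(Q/z)=(1-z^{-1})\Big(K(Q)+\tfrac\alpha2(1+z^{-1})J(Q)\Big)\ge0,
\]
because $J(Q)\ge-\frac\pi2K(Q)$. So $E(z)\ge E(1)$. Also $E(1-z)\ge\frac12(z-1)>0$, by \eqref{coerc} and $K(Q)\ge|\Tr_0Q|$. The case $z<0$ follows by exchanging $z$ and $1-z$.\qed

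\appendix

\section{The operator $\D$}\label{s:app}

We prove Proposition~\ref{p:free}. Put $\kappa=\alpha/4\pi^2$, and extend $\bs$ by zero outside the ball of radius $\La$. By \eqref{scf}, $\bg$ is bounded and continuous on this ball, $e\ge\jp p$, and $s_1\le\min(1,|p|)$.

\subsection{The functions $g_0$ and $g_1$}

\textbf{1. The bound on $g_0$.} Splitting the integral at $|r|=2\jp p$ gives an absolute constant $C_*$ such that
\[
\int_{\R^3}\frac{dr}{|p-r|^2\jp r^{1+\eps}}\le\frac{C_*}{\eps\jp p^{\eps}}\qquad(0<\eps\le1).
\]
Take $\eps=2\kappa C_*$ and $A=\sup_{|p|<\La}\jp p^\eps g_0(p)$. Since $s_0(r)\le A\jp r^{-1-\eps}$, equation \eqref{scf} gives $A\le\jp\La^\eps+A/2$. Hence $g_0\le2\jp\La^\eps\le C$. It follows that $e\le C\jp p$ and $s_0\le C/\jp p$.

\medskip\noindent\textbf{2. The expansion at the origin.} Consider the even and odd Taylor remainders
\[
w_0=\frac12\Big(\frac1{|r-p|^2}+\frac1{|r+p|^2}\Big)-\frac1{|r|^2},\qquad
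w_1=\frac12\Big(\frac1{|r-p|^2}-\frac1{|r+p|^2}\Big)-\frac{2p\cdot r}{|r|^4}.
\]
For $|r|\ge2|p|$ they satisfy $|w_0|\le C|p|^2|r|^{-4}$ and $|w_1|\le C|p|^3|r|^{-5}$. By homogeneity, $\int|r||w_1|\,dr=C|p|^2$. Since $s_1(r)\omega_r$ is odd and $s_1(r)\le|r|$, equation \eqref{scf} gives
\[
g_1\omega_p=\Big(1+\frac{2\alpha}{3\pi}\int_0^\La\frac{s_1(r)}r\,dr\Big)p+O(\alpha|p|^2).
\]
The bracket is therefore $v$, and $1\le v\le C$.

Next, $\int_{\R^3}w_0\,dr=0$. Indeed, the integral over $|r|<R$ is the difference of the integrals of $|r|^{-2}$ over two balls of radius $R$, centred at $p$ and at $0$. For fixed $p$, the two parts of their symmetric difference have the same volume $O(R^2)$, and on them $|r|^{-2}=R^{-2}+O(R^{-3})$. Since $s_0$ is even and $|1-s_0(r)|\le\min(1,|r|^2)$, we obtain
\[
|g_0(p)-m|=\kappa\Big|\int w_0\,(s_0-1)\,dr\Big|\le C\alpha\Big(|p|\min(1,|p|^2)+|p|^2\int\frac{\min(1,|r|^2)}{|r|^4}\,dr\Big)\le C\alpha|p|^2 .
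\]
The two terms come from $|r|\le2|p|$ and from $|r|>2|p|$. This proves part (a).

\medskip\noindent\textbf{3. Variations.} For $|p-q|\le1$, equation \eqref{scf} gives
\begin{equation}\label{lip}
|e(p)-e(q)|\le1+\kappa\int_{|r|<\La}\Big|\frac1{|p-r|^2}-\frac1{|q-r|^2}\Big|\,dr\le1+C\alpha\log\La\le C .
\end{equation}
By Plancherel's theorem, $\|\nabla(|\cdot|^{-2}*f)\|=2\pi^2\|f\|$. Splitting $f$ at $|r|=2R$ therefore gives, for $R\ge1$,
\[
\|\nabla(|\cdot|^{-2}*f)\|_{L^2(|p|<R)}\le C\|f\|_{L^2(|r|<2R)}+CR^{3/2}\int_{|r|>2R}\frac{|f(r)|}{|r|^3}\,dr .
\]
We apply this to $s_0\le C/\jp r$ and to $|\bs|\le\mathbf 1_{|r|<\La}$. For $1\le R\le\La$ we get
\[
\|\nabla g_0\|_{L^2(|p|<R)}\le CR^{1/2},\qquad \|\nabla\bg\|_{L^2(|p|<R)}\le CR^{3/2}.
\]
Now write $(s_0,s_1)=(\cos\theta,\sin\theta)$ with $\theta=\arctan(g_1/g_0)$. Then
\[
|\nabla\theta|\le C\jp p^{-2}|\nabla\bg|+\jp p^{-1}|\nabla g_0| .
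\]
A dyadic shell $\jp p\sim R$ thus contributes $O(1/R)$ to $\int|\nabla\theta|^2$. Summing over the shells,
\begin{equation}\label{theta}
\int_{|p|<\La}|\nabla\theta|^2\,dp\le C .
\end{equation}

\subsection{The function $B_\La$}

With $p=q+k$, we have the identity
\begin{equation}\label{polar}
|\bs(p)-\bs(q)|^2=4\sin^2\frac{\theta(p)-\theta(q)}2+s_1(p)s_1(q)\,\frac{|k|^2-(|p|-|q|)^2}{|p||q|}.
\end{equation}
By \eqref{theta} and the convexity of the ball, $\int_{|p|,|q|<\La}|\theta(p)-\theta(q)|^2dq\le C|k|^2$. So the first term contributes $O(1)$ to $B_\La$ and to $\wt B$. The second term is at most $2|k|^2/(\jp p\jp q)$. In particular $B_\La\le C_\La$.

Let $0<|k|\le1$. By the same bound, the regions $|q|\le2$ and $|q|\ge\La-1$ contribute $O(1)$. In the remaining region we have $1<|p|<\La$, so it is common to $B_\La$ and $\wt B$. There $s_1(p)s_1(q)=1+O(|q|^{-2})$ and $|p|-|q|=k\cdot\omega_q+O(|k|^2/|q|)$. By \eqref{lip}, the second term of \eqref{polar}, divided by $|k|^2(e(p)+e(q))$, then equals
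\[
\frac{1-(\omega_k\cdot\omega_q)^2}{2|q|^2e(q)}+O(|q|^{-4}).
\]
Integrating in $q$, we find that both $B_\La(k)$ and $\wt B(k)$ equal
\[
\frac2{3\pi}\int_0^\La\frac{dr}{e(r)}+O(1).
\]
The integral is at least $C^{-1}\log\La$.

Finally, $B_\La$ is radial, $e$ is continuous, and $\bs$ is of class $H^1$ on the ball by Step 3. The difference quotients of $\bs$ converge in $L^2$, so $B_\La(k)$ has the limit $(4\pi^2)^{-1}\int_{|q|<\La}|\partial_1\bs|^2e^{-1}\,dq$ as $k\to0$. This proves part (b).\qed

\end{document}
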